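\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uw}{\underline{w}}
\newcommand{\z}{\bar z}
\newcommand{\w}{\bar w}
\newcommand{\h}{\bar h}
\newcommand{\bd}{\bar d}
\newcommand{\bJ}{\bar J}
\newcommand{\bL}{\bar L}
\newcommand{\bG}{\bar G}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

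\begin{center}
{\LARGE\bf Spectral flow operators and dualities of\\[2mm]
unitary $N=(2,2)$ full vertex algebras}

\bigskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
\begin{center}\textbf{\large Abstract}\end{center}

Moriwaki proved that the spectral flow of a unitary $N=(2,2)$ full vertex
operator superalgebra is periodic exactly when its cohomology has classes of top
degree, and deduced Poincar\'e duality, T-duality and a Frobenius structure on
the cohomology ring. We give a short proof that uses no generalized vertex
algebras. Removing the exponentials of the currents from the vertex operator of
a top class leaves a constant operator, and one application of locality shows
that this operator implements spectral flow. Its composite with the anti-linear
involution squares to a sign, which gives invertibility and both dualities. The
same argument determines all periods of the flow.

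\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}
\medskip

The chiral ring of an $N=(2,2)$ superconformal field theory behaves like the
cohomology of a compact K\"ahler manifold. Lerche, Vafa and Warner \cite{LVW}
explained its dualities by spectral flow. Moriwaki \cite{M3} turned their
explanation into a theorem about full vertex operator superalgebras (full VOAs).
The purpose of this paper is to give a simpler proof of that theorem.

Let $F$ be a unitary $N=(2,2)$ full VOA of central charge $(3d,3\bd)$. It has two
bigraded cohomology rings $H(F,d_A)$ and $H(F,d_B)$, and a family of twisted
modules $F(\la,\mu)$, $(\la,\mu)\in\R^2$, called its spectral flow. The theorem
of \cite{M3} has three parts. First,
\begin{align*}
F(\la,\la)\cong F(\la+n,\la+n)\ \ (n\in\Z)
&\iff H^{d,\bd}(F,d_B)\neq0,\\
F(\la,\mu)\cong F(\la+n,\mu+m)\ \ (n,m\in\Z)
&\iff H^{d,\bd}(F,d_B)\neq0\text{ and }H^{d,0}(F,d_B)\neq0.
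\end{align*}
Second, if $T\in\{A,B\}$ and $H^{d,\bd}(F,d_T)\ne0$, then $H(F,d_T)$ is a
Frobenius superalgebra and satisfies Poincar\'e duality,
\[
H^{p,q}(F,d_T)\cong H^{d-p,\bd-q}(F,d_T).
\]
Third, if $H^{d,0}(F,d_B)\neq0$, then the degrees are integers and T-duality
holds,
\[
H^{p,q}(F,d_B)\cong H^{d-p,q}(F,d_A).
\]
These are Corollary \ref{cor_period}, Theorem \ref{thm_frob} and Theorem
\ref{thm_T} below.

The proof in \cite{M3} rests on the theorem that the Heisenberg vacuum space of
$F$ is a generalized full vertex algebra \cite[Theorem 5.3]{M1}. It studies the
constant subalgebra of that algebra to obtain periodicity. To reach the
dualities, it then lets the twisted superconformal algebras act on $F(\la,\mu)$,
compares this action with the Lie-theoretic spectral flow on primary vectors, and
translates the result back into products in $F$.

Our proof stays inside $F$ and omits all of these steps. A class $e$ of top degree
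satisfies $L_{-1}e=J_{-1}e$ and its anti-holomorphic analogue. Hence
\[
S=E_-(\uw)\,Y(e,\uw)\,E_+(\uw)
\]
is independent of $w,\w$ for suitable exponentials $E_\pm$ of the currents. The
products of $Y(e,\uw)$ with another vertex operator can then be written in closed
form in both orders. Comparing the two shows that $S$, corrected by a phase, is a
homomorphism $U$ from $F$ to its spectral flow. If $\phi$ is the anti-linear
involution of $F$, then $(U\phi)^2$ commutes with all vertex operators, so it is a
scalar. Evaluation on the vacuum gives
\[
(U\phi)^2=\pm\|e\|^2 .
\]
Thus $U$ is invertible, which is periodicity. The restriction of $U\phi$ to
cohomology is, up to sign, the Hodge star or the T-duality map, according to the
choice of $e$.

The argument works for every real flow parameter. It shows that the periods form
a subgroup of $\Z^2$, and that each period is detected by a single weight space of
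$F$ (Theorem \ref{thm_period}). It also treats the two twists together and
recovers the non-unitary criterion of \cite{M3} (Remark \ref{rem_nonunitary}).

The ingredients have a long history. The inequalities and the Hodge theory of
Section \ref{sec_ring}, and the idea of bosonizing the current, are in \cite{LVW}.
The operator $S$ is a $Z$-operator in the sense of Lepowsky and Wilson \cite{LW}.
We describe spectral flow by Li's $\Delta$-operator \cite{Li2,DLM}, and the
correspondence between homomorphisms and their values on the vacuum is modelled
on Li's vacuum-like vectors \cite{Li1}. Lattice-like vectors were studied in
\cite{M2}. The observation that top classes are lattice-like is from \cite{M3},
and our $U$ agrees on the vacuum space with the map $\Psi$ used there. Our
contribution is the direct construction of $U$ from locality and the derivation
of the whole theorem from the square of $U\phi$. From \cite{M3} we use only the
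definitions.

Section \ref{sec_pre} recalls the axioms and the standard identities that we need.
Section \ref{sec_ring} computes the cohomology rings and states the dualities.
Section \ref{sec_flow} constructs $U$ and proves periodicity and the dualities.

\bigskip
\begin{center}\textbf{\large Notations}\end{center}
\medskip

\begin{itemize}
\item[$d,\bd$:] one third of the central charges, \S\ref{sec_def}
\item[$F^{p,q}_{h,\h}$:] the vectors of weight $(h,\h)$ and charge $(p,q)$, \S\ref{sec_def}
\item[$\Om^{p,q}$:] the Heisenberg vacuum vectors of charge $(p,q)$, \S\ref{sec_def}
\item[$\kappa_m$:] the sign $(-1)^{m(m+1)/2}$, \S\ref{sec_unitary}
\item[$X_\ga$:] the extremal weight space of type $\ga=(\la,\mu)$, \S\ref{sec_ineq}
\item[$H_T^{p,q}$:] the harmonic representatives of $H^{p,q}(F,d_T)$, \S\ref{sec_hodge}
\item[$F(\ga)$:] the spectral flow of $F$, \S\ref{sec_op}
\end{itemize}

\section{Preliminary}\label{sec_pre}

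Section \ref{sec_def} fixes the setting of \cite{M1,M3}, and Section
\ref{sec_unitary} adds unitarity. Each formula for the holomorphic modes has an
anti-holomorphic counterpart, which we use without further comment.

\subsection{$N=(2,2)$ full vertex operator superalgebras}\label{sec_def}

A \emph{full VOA} is a complex vector space $F=\bigoplus_{h,\h\in\R}F_{h,\h}$ with
vectors $\vac\in F_{0,0}$, $\omega\in F_{2,0}$, $\bar\omega\in F_{0,2}$ and a
linear map
\[
a\mapsto Y(a,\uz)=\sum_{r,s\in\R}a(r,s)z^{-r-1}\z^{-s-1},\qquad
a(r,s)\in\mathrm{End}\,F,
\]
where $\uz=(z,\z)$. Put $F^\vee=\bigoplus F_{h,\h}^*$. The axioms are as follows.
\begin{enumerate}
\item[(F1)] $F_{0,0}=\C\vac$. The weights $h,\h$ that occur are bounded below and
satisfy $2(h-\h)\in\Z$. The space $\bigoplus_{h+\h<N}F_{h,\h}$ is
finite-dimensional for every $N$. The parity of $a\in F_{h,\h}$ is
$|a|=2(h-\h)\bmod 2$.
\item[(F2)] $a(r,s)=0$ unless $r-s\in\Z$. If $a\in F_{h,\h}$, then $a(r,s)$ raises
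weights by $(h-r-1,\h-s-1)$. Moreover $Y(\vac,\uz)=\id$, and $Y(a,\uz)\vac$ is a
power series with constant term $a$.
\item[(F3)] For $u\in F^\vee$ and homogeneous $a,b,v\in F$, the series
\begin{gather*}
u(Y(a,\uz_1)Y(b,\uz_2)v),\qquad (-1)^{|a||b|}u(Y(b,\uz_2)Y(a,\uz_1)v),\\
u(Y(Y(a,\uz_1-\uz_2)b,\uz_2)v)
\end{gather*}
converge absolutely for $|z_1|>|z_2|$, $|z_2|>|z_1|$ and $|z_2|>|z_1-z_2|$,
respectively, to one real analytic function on
$\{z_1\ne0,\ z_2\neq0,\ z_1\neq z_2\}$.
\item[(F4)] The fields of $\omega,\bar\omega$ are $\sum L_nz^{-n-2}$ and
$\sum\bL_n\z^{-n-2}$. They give commuting Virasoro actions of central charges
$c,\bar c$. The operators $L_0,\bL_0$ define the grading, and
$L_{-1}a=a(-2,-1)\vac$, $\bL_{-1}a=a(-1,-2)\vac$.
\end{enumerate}

Put $d=c/3$ and $\bd=\bar c/3$. As in \cite{M3}, these numbers are real and
non-zero. An \emph{$N=(2,2)$ structure} consists of vectors $J\in F_{1,0}$ and
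$\tau^\pm\in F_{3/2,0}$ killed by $\bL_{-1}$, together with anti-holomorphic
counterparts $\bJ,\bar\tau^\pm$. Their fields $J(z)=\sum J_nz^{-n-1}$ and
$\sum_{r\in\frac12+\Z}G_r^\pm z^{-r-3/2}$ satisfy
\begin{gather*}
[J_m,J_n]=dm\,\delta_{m+n,0},\qquad [L_m,J_n]=-nJ_{m+n},\qquad
[J_m,G^\pm_r]=\pm G^\pm_{m+r},\\
[L_m,G_r^\pm]=(\tfrac m2-r)G^\pm_{m+r},\qquad [G_r^\pm,G_s^\pm]_+=0,\\
[G_r^+,G_s^-]_+=L_{r+s}+\tfrac{r-s}2J_{r+s}+\tfrac d2(r^2-\tfrac14)\delta_{r+s,0}.
\end{gather*}
The barred modes satisfy the same relations and supercommute with the unbarred
ones. Finally, $J_0$ and $\bJ_0$ are diagonalizable with real eigenvalues, and
$e^{\pi i(J_0-\bJ_0)}$ is the parity operator. We call the eigenvalue $(p,q)$ of
$(J_0,\bJ_0)$ the \emph{charge}, and write $F^{p,q}_{h,\h}$ for the joint
eigenspaces of weight and charge.

We need three standard identities. Let $x$ satisfy $\bL_{-1}x=0$, and put
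$x_{(n)}=x(n,-1)$. Then
\begin{align}
Y(L_{-1}a,\uz)&=\partial_zY(a,\uz),\label{eq_der}\\
[x_{(n)},Y(a,\uz)]_\pm&=\sum_{j\ge0}\binom nj z^{n-j}Y(x_{(j)}a,\uz)
&&(n\in\Z),\label{eq_comm}\\
Y(J_{-n-1}a,\uz)&=\no{\tfrac1{n!}\partial_z^nJ(z)\,Y(a,\uz)}
&&(n\ge0).\label{eq_no}
\end{align}
Normal ordering puts the $J_m$ with $m<0$ on the left and the others on the right.
These identities are proved in \cite[Proposition 3.7, Lemmas 3.11 and 3.13]{M1}
for purely even $F$; with odd vectors the proofs only acquire the sign in (F3).
By \eqref{eq_comm} with $n=0$, charges add under all products, and
$G^\pm_{-1/2},\bG^\pm_{-1/2}$ are odd derivations of all products.

Let $\Om=\bigoplus\Om^{p,q}$ be the space of vectors killed by all $J_n,\bJ_n$ with
$n\geq1$, graded by charge. By \eqref{eq_comm},
\begin{equation}\label{eq_J}
[J_n,Y(a,\uz)]=pz^nY(a,\uz),\qquad [\bJ_n,Y(a,\uz)]=q\z^nY(a,\uz)
\qquad(a\in\Om^{p,q}).
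\end{equation}
A graded Heisenberg module of non-zero level whose grading is bounded below is
freely generated by its vacuum space under the negative modes
\cite[Theorem 1.7.3]{FLM}. Therefore
\begin{equation}\label{eq_span}
F=\C[J_{-n},\bJ_{-n}\mid n\ge1]\otimes\Om .
\end{equation}

\subsection{Unitarity}\label{sec_unitary}

A \emph{unitary structure} \cite{AMT,M3} consists of an anti-linear involution
$\phi$ and an invariant positive-definite Hermitian form $\langle\,,\rangle$,
anti-linear in the first variable, with $\|\vac\|=1$. The involution preserves all
products $a(r,s)b$, fixes $\vac,\omega,\bar\omega$, and satisfies
\[
\phi(J)=-J,\quad\phi(\bJ)=-\bJ,\quad\phi(\tau^\pm)=\tau^\mp,\quad
\phi(\bar\tau^\pm)=-\bar\tau^\mp .
\]
So $\phi$ preserves weights and $\Om$, and negates charges. We use invariance only
for vectors $a\in F_{h,\h}$ with $L_1a=\bL_1a=0$, where it reads
\begin{equation}\label{eq_adj}
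a(r,s)^\dagger=\kappa_{2(h-\h)}\,\phi(a)(2h-r-2,\,2\h-s-2),\qquad
\kappa_m=(-1)^{m(m+1)/2}.
\end{equation}
In particular $L_n^\dagger=L_{-n}$, $J_n^\dagger=J_{-n}$ and
$(G_r^\pm)^\dagger=G^\mp_{-r}$, and the same holds for the barred modes. Also
$d=\|J\|^2>0$ and $\bd=\|\bJ\|^2>0$.

\section{Cohomology rings}\label{sec_ring}

In this section $F$ is a unitary $N=(2,2)$ full VOA. Sections \ref{sec_ineq} and
\ref{sec_hodge} give short proofs of the standard consequences of positivity
\cite{LVW,M3}. Section \ref{sec_dual} states the dualities, which are proved in
Section \ref{sec_proofs}.

\subsection{Inequalities and extremal vectors}\label{sec_ineq}

\begin{dfn}
Let $\ga=(\la,\mu)\in\R^2$. A vector $e$ is \emph{lattice-like of type $\ga$} if
\[
e\in\Om^{\la d,\mu\bd},\qquad L_{-1}e=\la J_{-1}e,\qquad \bL_{-1}e=\mu\bJ_{-1}e.
\]
The \emph{extremal space of type $\ga$} is
$X_\ga=F^{\la d,\,\mu\bd}_{\la^2d/2,\,\mu^2\bd/2}$.
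\end{dfn}

\begin{lem}\label{lem_bound}
If $F^{p,q}_{h,\h}\ne0$, then $2h\ge|p|$ and $2h\geq p^2/d$, and similarly for
$\h,q,\bd$. Every vector of $X_\ga$ is killed by $L_1,\bL_1$ and is lattice-like of
type $\ga$.
\end{lem}

\begin{proof}
The first inequality holds because
$L_0\mp\frac12J_0=[G^\pm_{-1/2},(G^\pm_{-1/2})^\dagger]_+$ is non-negative. If
$v\in F^{p,q}_{h,\h}$ is killed by $L_1$ and $J_1$, the commutation relations give
\begin{equation}\label{eq_norm}
\|(L_{-1}-\la J_{-1})v\|^2=(2h-2\la p+\la^2d)\,\|v\|^2 .
\end{equation}
Taking $\la=p/d$ proves the second inequality when such a non-zero $v$ exists. In
general, apply $L_1$ and $J_1$ to a non-zero vector for as long as the result is
non-zero. By (F1) this ends at such a $v$, of the same charge and no larger weight.

A vector $e\in X_\ga$ attains equality in the second inequality. So it is killed by
$L_n$ and $J_n$ for $n\geq1$, since these lower the weight and preserve the charge.
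The right side of \eqref{eq_norm} vanishes for $v=e$, whence
$L_{-1}e=\la J_{-1}e$.
\end{proof}

\subsection{Harmonic representatives}\label{sec_hodge}

For $T\in\{A,B\}$, put $\sigma=-1$ if $T=A$ and $\sigma=+1$ if $T=B$. Define
\[
d_T=G^+_{-1/2}+\bG^{\sigma}_{-1/2},\qquad
H_T^{p,q}=F^{p,\,\sigma q}_{p/2,\,q/2},\qquad H_T=\bigoplus_{p,q}H_T^{p,q}.
\]
Then $d_T^2=0$. The cohomology ring is $H(F,d_T)=\ker d_T/\operatorname{im}d_T$, with
the product induced by $a\cdot b=a(-1,-1)b$.

\begin{prop}\label{prop_hodge}
The space $H_T$ is a bigraded associative supercommutative algebra under
$a\cdot b$, with unit $\vac$, and the inclusion induces an algebra isomorphism
$H_T\cong H(F,d_T)$. It is finite-dimensional, lies in $\Om$, and is killed by
$L_1,\bL_1$. Moreover $H_T^{p,q}=0$ unless $0\le p\le d$, $0\le q\le\bd$ and
$p-q\in\Z$.
\end{prop}

\begin{proof}
The operator
\[
\square=[d_T,d_T^\dagger]_+=(L_0-\tfrac12J_0)+(\bL_0-\tfrac\sigma2\bJ_0)
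\]
is diagonalizable and commutes with $d_T$. Both summands are non-negative, so
$\ker\square=H_T$. By positivity, $d_T$ and $d_T^\dagger$ vanish on $H_T$. A closed
eigenvector $v$ with eigenvalue $t\ne0$ is exact, because $tv=d_Td_T^\dagger v$.
Hence $H_T\cong H(F,d_T)$. The last two sentences of the proposition follow from
Lemma \ref{lem_bound} and (F1).

Weights and charges add under $a\cdot b$, so
$H_T^{p,q}\cdot H_T^{p',q'}\subset H_T^{p+p',q+q'}$. Since
$[d_T,G^-_{-1/2}]_+=L_{-1}$ and $d_T$ is a derivation, closed vectors $a,b$ satisfy
\[
\partial_zY(a,\uz)b=Y(d_TG^-_{-1/2}a,\uz)b=d_TY(G^-_{-1/2}a,\uz)b,
\]
and likewise for $\partial_{\z}$. Thus $a(r,s)b$ is exact unless $r=s=-1$. Any
product of a closed vector and an exact vector, in either order, is also exact. Now
take $a,b,v,u'\in H_T$ and $u=\langle u',-\rangle$ in (F3). As $u$ kills exact
vectors, the three series reduce to their constant terms. Therefore
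\[
a\cdot(b\cdot v)=(-1)^{|a||b|}\,b\cdot(a\cdot v)=(a\cdot b)\cdot v .
\]
This is associativity, and $v=\vac$ gives supercommutativity.
\end{proof}

We identify $H^{p,q}(F,d_T)$ with $H_T^{p,q}$; this is the bigrading of \cite{M3}.
The top-degree components are extremal spaces:
\begin{equation}\label{eq_top}
H_T^{d,\bd}=X_{(1,\sigma)},\qquad H_T^{d,0}=X_{(1,0)},\qquad
H_T^{0,\bd}=X_{(0,\sigma)} .
\end{equation}
Non-zero elements of the first two are called \emph{volume forms} and
\emph{holomorphic volume forms}, respectively.

\subsection{Poincar\'e duality and T-duality}\label{sec_dual}

\begin{thm}\label{thm_frob}
Let $T\in\{A,B\}$, and let $\ep\in H_T^{d,\bd}$ have norm $1$. For
$a\in H_T^{p,q}$ and $b\in H_T$, set
\[
*a=\kappa_{p-q}\,\phi(a)(p-1,q-1)\ep,\qquad (a,b)_\ep=\langle\ep,a\cdot b\rangle .
\]
\begin{enumerate}
\item $H_T^{0,0}=\C\vac$ and $H_T^{d,\bd}=\C\ep$.
\item $*$ is an anti-linear bijection $H_T^{p,q}\to H_T^{d-p,\bd-q}$, and
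$**a=(-1)^{|a|+|a||\ep|}a$.
\item $(a,b)_\ep=\langle *a,b\rangle$.
\item The form $(\,,)_\ep$ is non-degenerate and supersymmetric, pairs only
complementary bidegrees, and satisfies $(a\cdot b,v)_\ep=(a,b\cdot v)_\ep$.
\end{enumerate}
Thus $H(F,d_T)$ is a bigraded Frobenius superalgebra with trace
$\langle\ep,-\rangle$.
\end{thm}

\begin{rem}
The trace has parity $|\ep|=d-\bd\bmod2$. When it is even, for instance when
$c=\bar c$, the ring is a commutative Frobenius object in super vector spaces, and
so defines a two-dimensional topological field theory \cite[\S3.6]{Ko}. This parity
condition is implicit in \cite{M3}, where traces are even by definition. The sign
in (2) is the one derived in \cite[\S3.5]{M3}; the statement in \cite[\S2.3]{M3}
has $(c-\bar c)/6$ in place of $(c-\bar c)/3$.
\end{rem}

\begin{thm}\label{thm_T}
Let $\eta\in H_B^{d,0}=H_A^{d,0}$ have norm $1$.
\begin{enumerate}
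\item The eigenvalues of $J_0$ and $\bJ_0$ are integers. In particular $c\in3\Z$,
and both cohomology rings are $\Z^2$-graded.
\item The formula $*_ca=\phi(a)(p-1,-1)\eta$, for $a$ of bidegree $(p,q)$, defines
anti-linear bijections $H_B^{p,q}\to H_A^{d-p,q}$ and $H_A^{p,q}\to H_B^{d-p,q}$,
and $*_c*_c=\kappa_d\,\id$.
\item $\dim H_B^{p,0}=\dim H_B^{d-p,0}$.
\end{enumerate}
\end{thm}

\section{Spectral flow}\label{sec_flow}

Section \ref{sec_op} describes the homomorphisms between spectral flows, and
Section \ref{sec_key} constructs them. These two sections do not use unitarity.
Section \ref{sec_period} proves periodicity, and Section \ref{sec_proofs} proves
the dualities. Throughout, $\ga=(\la,\mu)\in\R^2$.

\subsection{Flow operators}\label{sec_op}

Following \cite{Li2}, put
\[
\Delta_\ga(\uz)=z^{-\la J_0}\z^{-\mu\bJ_0}
\exp\Bigl(\sum_{n\ge1}\frac{\la J_n(-z)^{-n}+\mu\bJ_n(-\z)^{-n}}{n}\Bigr).
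\]
The \emph{spectral flow} $F(\ga)$ is the space $F$ with the vertex operators
$Y_\ga(a,\uz)=Y(\Delta_\ga(\uz)a,\uz)$. A \emph{homomorphism} between two spectral
flows is a linear map that intertwines their vertex operators. We have
\begin{align}
Y_\ga(a,\uz)&=z^{-\la p}\z^{-\mu q}\,Y(a,\uz)&&(a\in\Om^{p,q}),\label{eq_a}\\
Y_\ga(J_{-n-1}b,\uz)&=\no{\tfrac1{n!}\partial_z^n\bigl(J(z)-\la d\,z^{-1}\bigr)\,
Y_\ga(b,\uz)}&&(b\in F,\ n\geq0).\label{eq_b}
\end{align}
The first formula is immediate. The second follows from \eqref{eq_no} and
$[\Delta_\ga(\uz),J_{-n-1}]=\la d(-z)^{-n-1}\Delta_\ga(\uz)$. By \eqref{eq_span},
these formulas and the barred version of \eqref{eq_b} determine $Y_\ga$.

\begin{rem}
This is the spectral flow of \cite[\S3.3]{M3}. There $F(\ga)$ is defined as
$\bigoplus\Om^{p,q}\otimes M(p-\la d,q-\mu\bd)$, where $M(p,q)$ is the Fock module
of charge $(p,q)$. The action is the tensor product of an operator on $\Om$ that
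does not depend on $\ga$ and the free-field vertex operator. Identify all Fock
modules as modules over the non-zero modes. Then $F(\ga)$ becomes $F$, with
$J_0,\bJ_0$ replaced by $J_0-\la d,\ \bJ_0-\mu\bd$ in the free-field operators. The
zero modes occur there only in the factor $z^{pJ_0/d}\z^{q\bJ_0/\bd}$ attached to
a vacuum vector of charge $(p,q)$, and in the normally ordered currents attached
to its descendants. The two replacements give \eqref{eq_a} and \eqref{eq_b}.
\end{rem}

\begin{rem}
We never use that $F(\ga)$ is a module twisted by
$e^{2\pi i(\la J_0-\mu\bJ_0)}$, but Li's proof of this carries over. The
coefficient of $J_n$ in $\log\Delta_\ga(\uz)$ is that of $t^n$ in $-\la\log(z+t)$.
So \eqref{eq_comm} and Taylor's formula give
\[
\Delta_\ga(\uz)Y(a,\uz_0)=Y(\Delta_\ga(\uz+\uz_0)a,\uz_0)\Delta_\ga(\uz).
\]
For $a$ of charge $(p,q)$, $\Delta_\ga(\uz)a$ is $z^{-\la p}\z^{-\mu q}$ times a
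Laurent polynomial. Hence the three series in (F3) formed with $Y_\ga$ are one and
the same finite combination of those formed with $Y$, which is twisted locality.
Applying the displayed identity to $\vac$ gives \eqref{eq_der} for $Y_\ga$.
\end{rem}

\begin{dfn}
A \emph{flow operator of type $\ga$} is a linear map $U\colon F\to F$ such that
\begin{gather}
[J_n,U]=\la d\,\delta_{n,0}\,U,\qquad[\bJ_n,U]=\mu\bd\,\delta_{n,0}\,U
\qquad(n\in\Z),\tag{U1}\\
Y(a,\uz)\,U=z^{\la p}\z^{\mu q}\,U\,Y(a,\uz)\qquad(a\in\Om^{p,q}).\tag{U2}
\end{gather}
\end{dfn}

Types add under composition, and the inverse of a bijective flow operator of type
$\ga$ has type $-\ga$.

\begin{lem}\label{lem_flow}
For every $\delta\in\R^2$, the homomorphisms $F(\delta)\to F(\delta+\ga)$ are exactly
the flow operators of type $\ga$. Such an operator $U$ satisfies
\begin{gather}
U\,F^{p,q}_{h,\h}\subset
F^{p+\la d,\ q+\mu\bd}_{h+\la p+\la^2d/2,\ \h+\mu q+\mu^2\bd/2},\label{eq_shift}\\
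Ua=a(-\la p-1,-\mu q-1)\,U\vac\qquad(a\in\Om^{p,q}).\label{eq_U}
\end{gather}
The vector $U\vac$ lies in $X_\ga$ and is lattice-like of type $\ga$. Every flow
operator of type $0$ is a scalar.
\end{lem}

\begin{proof}
Conditions (U1) and (U2) are the intertwining relations for $a=J,\bJ$ and for
$a\in\Om$. By \eqref{eq_b} and \eqref{eq_span}, they imply the relation for all $a$.

Take $\delta=-\ga$ and $a=\omega$. Since
$\Delta_{-\ga}(\uz)\omega=\omega+\la z^{-1}J+\frac12\la^2d\,z^{-2}\vac$, we get
\[
L_nU=U\bigl(L_n+\la J_n+\tfrac12\la^2d\,\delta_{n,0}\bigr).
\]
Together with (U1), the case $n=0$ gives \eqref{eq_shift}, and the case $n=-1$ shows
that $U\vac$ is lattice-like. For \eqref{eq_U}, apply (U2) to $\vac$ and take the
coefficient of $z^{\la p}\z^{\mu q}$. If $\ga=0$, then $U\vac=t\vac$ by (F1). So
$U=t$ on $\Om$ by \eqref{eq_U}, and on $F$ by (U1) and \eqref{eq_span}.
\end{proof}

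\subsection{The flow operator of a lattice-like vector}\label{sec_key}

The following proposition is the main step.

\begin{prop}\label{prop_key}
If $e$ is lattice-like of type $\ga$, there is a flow operator $U$ of type $\ga$ with
$U\vac=e$.
\end{prop}

\begin{proof}
The weight components of $e$ are again lattice-like, so we may assume that $e$ is
homogeneous. Set
\begin{align*}
E_-(\uw)&=\exp\Bigl(-\sum_{n\ge1}\frac{\la J_{-n}w^n+\mu\bJ_{-n}\w^n}{n}\Bigr),\\
E_+(\uw)&=\exp\Bigl(\sum_{n\ge1}\frac{\la J_nw^{-n}+\mu\bJ_n\w^{-n}}{n}\Bigr)
w^{-\la J_0}\w^{-\mu\bJ_0},
\end{align*}
and $S=E_-(\uw)Y(e,\uw)E_+(\uw)$. On any vector, each coefficient of $S$ is a finite
sum, because weights are bounded below.

\smallskip
\emph{$S$ is constant.} Split $J(w)=J_{<}(w)+J_{\ge}(w)$ into the terms with $n<0$
and $n\ge0$. Then $\partial_wE_-=-\la E_-J_<(w)$ and
$\partial_wE_+=-\la J_{\geq}(w)E_+$. By \eqref{eq_der}, \eqref{eq_no} and
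$L_{-1}e=\la J_{-1}e$,
\[
\partial_wY(e,\uw)=\la J_<(w)Y(e,\uw)+\la Y(e,\uw)J_{\ge}(w).
\]
Hence $\partial_wS=0$, and likewise $\partial_{\w}S=0$. Thus $S\in\mathrm{End}\,F$, and
$S\vac=e$. By (F2), $S$ shifts weights by a constant on each charge space.

Next, $[J_n,Y(e,\uw)]=\la d\,w^nY(e,\uw)$ by \eqref{eq_J}. For $n>0$ this is cancelled
by $[J_n,E_-]=-\la d\,w^nE_-$, and for $n<0$ by $[J_n,E_+]=-\la d\,w^nE_+$. So $S$
satisfies (U1).

\smallskip
\emph{$S$ satisfies} (U2) \emph{up to a phase.} Let $a\in\Om^{p,q}$ be homogeneous,
and put $\alpha=\la p$, $\beta=\mu q$. Use \eqref{eq_J} and
$\sum_{n\geq1}x^n/n=-\log(1-x)$ to move $E_+$, respectively $E_-$, past $Y(a,\uz)$.
This gives
\begin{align}
E_-(\uw)\,Y(e,\uw)Y(a,\uz)\,E_+(\uw)
&=w^\alpha\w^\beta\Bigl(1-\frac zw\Bigr)^{\alpha}\Bigl(1-\frac\z\w\Bigr)^{\beta}
\,S\,Y(a,\uz),\label{eq_1}\\
E_-(\uw)\,Y(a,\uz)Y(e,\uw)\,E_+(\uw)
&=\Bigl(1-\frac wz\Bigr)^{\alpha}\Bigl(1-\frac\w\z\Bigr)^{\beta}
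\,Y(a,\uz)\,S.\label{eq_2}
\end{align}
Take matrix elements between $u\in F^\vee$ and $v\in F$, both homogeneous in weight
and charge. Then $u(SY(a,\uz)v)$ and $u(Y(a,\uz)Sv)$ are multiples of single
monomials in $z,\z$. Also $u\circ E_-(\uw)$ and $E_+(\uw)v$ are finite sums of
monomials in $w,\w$, with coefficients in $F^\vee$ and $F$. So (F3) applies to the
left sides term by term.

Fix $z$ with $\operatorname{Re}z>0$, and put $w=tz$ with $\operatorname{Im}t>0$. We use
principal powers of $z$ and $t$, and $\arg w=\arg z+\arg t$. By (F3), \eqref{eq_1} and
\eqref{eq_2}, there is a real analytic function $g$ on the upper half-plane with
\[
g(t)=\begin{cases}
(t-1)^\alpha(\bar t-1)^\beta\,z^\alpha\z^\beta\,u(SY(a,\uz)v)&(|t|>1),\\[1mm]
(-1)^{|e||a|}(1-t)^\alpha(1-\bar t)^\beta\,u(Y(a,\uz)Sv)&(|t|<1).
\end{cases}
\]
The first expression is real analytic on the whole upper half-plane, so it equals $g$
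everywhere. On that half-plane
$(t-1)^\alpha(\bar t-1)^\beta=e^{\pi i(\alpha-\beta)}(1-t)^\alpha(1-\bar t)^\beta$.
Comparing with the second expression, and letting $z,u,v$ vary, we obtain
\begin{equation}\label{eq_phase}
Y(a,\uz)\,S=\chi(a)\,z^\alpha\z^\beta\,S\,Y(a,\uz),\qquad
\chi(a)=(-1)^{|e||a|}e^{\pi i(\alpha-\beta)}.
\end{equation}

\smallskip
\emph{Removing the phase.} Define $Kv=(-1)^{|e||v|}e^{\pi i(\la J_0-\mu\bJ_0)}v$. Then
$K$ fixes $\vac$ and commutes with all $J_n,\bJ_n$. Since parities and charges add,
$KY(a,\uz)=\chi(a)Y(a,\uz)K$. By \eqref{eq_phase}, $U=SK$ satisfies (U1), (U2) and
$U\vac=e$.
\end{proof}

\subsection{Periodicity of spectral flow}\label{sec_period}

From now on $F$ is unitary. Let $e\in X_\ga$ have norm $1$. By Lemma \ref{lem_bound}
and Proposition \ref{prop_key}, there is a flow operator $U$ of type $\ga$ with
$U\vac=e$. Put
\[
\Theta=U\phi .
\]
This map is anti-linear. Since $\phi$ negates charges, \eqref{eq_shift} and
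\eqref{eq_U} become
\begin{gather}
\Theta\,F^{p,q}_{h,\h}\subset
F^{\la d-p,\ \mu\bd-q}_{h-\la p+\la^2d/2,\ \h-\mu q+\mu^2\bd/2},\label{eq_Tshift}\\
\Theta a=\phi(a)(\la p-1,\mu q-1)\,e\qquad(a\in\Om^{p,q}).\label{eq_Theta}
\end{gather}

\begin{lem}\label{lem_square}
$\Theta^2=\kappa_{\la^2d-\mu^2\bd}\,\id$. In particular $U$ and $\Theta$ are bijective,
and the inclusions \eqref{eq_shift} and \eqref{eq_Tshift} are equalities.
\end{lem}

\begin{proof}
Conjugating (U1) and (U2) by $\phi$ shows that $\phi U\phi$ is a flow operator of type
$-\ga$. Hence $\Theta^2=U(\phi U\phi)$ has type $0$, and is a scalar by Lemma
\ref{lem_flow}. By \eqref{eq_Theta} and \eqref{eq_adj},
\[
\Theta^2\vac=\Theta e=\phi(e)(\la^2d-1,\mu^2\bd-1)e
=\kappa_{\la^2d-\mu^2\bd}\;e(-1,-1)^\dagger e .
\]
Finally, $\langle\vac,e(-1,-1)^\dagger e\rangle=\langle e,e\rangle=1$.
\end{proof}

\begin{thm}\label{thm_period}
Let $F$ be a unitary $N=(2,2)$ full VOA. For any $\ga,\delta\in\R^2$,
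\[
F(\delta)\cong F(\delta+\ga)\iff X_\ga\neq0 .
\]
The set $\Gamma$ of such $\ga$ is a subgroup of $\Z^2$. For $\ga\in\Gamma$ we have
$\dim X_\ga=1$, $\ e^{2\pi i(\la J_0-\mu\bJ_0)}=\id$, and
\[
\dim F^{p,q}_{h,\h}=
\dim F^{p+\la d,\ q+\mu\bd}_{h+\la p+\la^2d/2,\ \h+\mu q+\mu^2\bd/2}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem_flow}, an isomorphism $F(\delta)\to F(\delta+\ga)$ is the same as a
bijective flow operator $U$ of type $\ga$. If one exists, then $0\ne U\vac\in X_\ga$.
The converse is Lemma \ref{lem_square}. Composition and inversion show that $\Gamma$ is
a group. The dimension formula is equality in \eqref{eq_shift}, and its case
$F_{0,0}=\C\vac$ gives $\dim X_\ga=1$.

Let $(p,q)$ be a charge occurring in $F$. By \eqref{eq_span} there is
$0\neq a\in\Om^{p,q}$. As $Ua\neq0$, the mode in \eqref{eq_U} is non-zero, so
$\la p-\mu q\in\Z$ by (F2). The non-zero vectors $\tau^+$ and $\bar\tau^+$ have charges
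$(1,0)$ and $(0,1)$. Hence $\la,\mu\in\Z$.
\end{proof}

\begin{cor}\label{cor_period}
In each statement below, the isomorphisms may be required for one value of the real
parameters $\la,\mu$ or for all values.
\begin{enumerate}
\item $F(\la,\la)\cong F(\la+n,\la+n)$ for all $n\in\Z$ if and only if
$H^{d,\bd}(F,d_B)\ne0$.
\item $F(\la,\mu)\cong F(\la+n,\mu)$ for all $n\in\Z$ if and only if
$H^{d,0}(F,d_B)\neq0$.
\item $F(\la,\mu)\cong F(\la+n,\mu+m)$ for all $n,m\in\Z$ if and only if two of
$H^{d,0}(F,d_B)$, $H^{0,\bd}(F,d_B)$, $H^{d,\bd}(F,d_B)$ are non-zero. In that case all
three are one-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq_top}, the three spaces in (3) are non-zero exactly when $\Gamma$ contains
$(1,0)$, $(0,1)$ and $(1,1)$, respectively. Any two of these vectors generate $\Z^2$.
Now apply Theorem \ref{thm_period}.
\end{proof}

\begin{rem}\label{rem_nonunitary}
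Without unitarity, $F(\ga)\cong F$ if and only if there are lattice-like vectors $e_\pm$
of types $\pm\ga$ with
\[
e_+(\la^2d-1,\mu^2\bd-1)\,e_-=\vac .
\]
Indeed, let $U_\pm$ be flow operators with $U_\pm\vac=e_\pm$. By \eqref{eq_U} the left
side is $U_-U_+\vac$, so the condition says that $U_-U_+=\id$. The scalar $U_+U_-$ is
then a non-zero idempotent, hence also $\id$. Conversely, an isomorphism and its inverse
provide $e_\pm$. The powers of $U_+$ give $F(\delta)\cong F(\delta+n\ga)$ for all $\delta$
and all $n\in\Z$. The case $\ga=(1,1)$ is the non-unitary criterion of
\cite[\S3.3]{M3}.
\end{rem}

\subsection{Proofs of the dualities}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_frob}]
Take $\ga=(1,\sigma)$ and $e=\ep$. Part (1) follows from (F1) and Theorem
\ref{thm_period}. A vector $a\in H_T^{p,q}$ lies in $\Om$ and has charge $(p,\sigma q)$
and weight $(p/2,q/2)$. So \eqref{eq_Theta} says that $*a=\kappa_{p-q}\Theta a$, and
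equality in \eqref{eq_Tshift} says that $\Theta H_T^{p,q}=H_T^{d-p,\bd-q}$. Put $m=p-q$
and $M=d-\bd$. By Lemma \ref{lem_square},
\[
**a=\kappa_m\kappa_{M-m}\kappa_M\,a=(-1)^{m^2-mM+M^2+M}a=(-1)^{m+mM}a ,
\]
which proves (2). By \eqref{eq_adj}, $*a=a(-1,-1)^\dagger\ep$, which is (3). By (2) and
(3), the form is non-degenerate and pairs only complementary bidegrees. Supersymmetry
and invariance follow from Proposition \ref{prop_hodge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_T}]
Take $\ga=(1,0)$ and $e=\eta$. By Theorem \ref{thm_period}, $J_0$ has integer
eigenvalues, and one of them is $d$. The eigenvalues of $J_0-\bJ_0$ are integers by
definition, so (1) holds. By \eqref{eq_Theta}, $*_c$ is the restriction of $\Theta$.
Equality in \eqref{eq_Tshift} gives
\[
\Theta\,F^{p,\,\pm q}_{p/2,\,q/2}=F^{d-p,\,\mp q}_{(d-p)/2,\,q/2},
\]
and $\Theta^2=\kappa_d\,\id$ by Lemma \ref{lem_square}. This proves (2). Part (3) is the
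case $q=0$ of (2), since $H_A^{p,0}=H_B^{p,0}$.
\end{proof}

\end{document}
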